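\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\so}{\mathcal S_0}
\newcommand{\T}{\mathcal T}
\newcommand{\ka}{\kappa}
\newcommand{\e}{\epsilon}
\newcommand{\f}{\varphi}
\newcommand{\bn}{\bar\nabla}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\graph}{graph}

\begin{document}

\title[Prescribed curvature in Lorentzian manifolds]{Prescribed curvature in
Lorentzian manifolds: a short elliptic proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, without curvature flows, of Gerhardt's existence theorem
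for closed hypersurfaces of prescribed curvature in globally hyperbolic
Lorentzian manifolds. The barriers need only be of class $C^2$.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Let $N$ be an $(n+1)$-dimensional Lorentzian manifold, $\Omega\subset N$ a
domain, $f$ a positive function on $\bar\Omega$, and $F$ a symmetric function on
the positive cone $\Gamma_+\subset\R^n$. We ask for a closed space-like
hypersurface $M\subset\bar\Omega$ whose principal curvatures $\ka=(\ka_i)$ lie in
$\Gamma_+$ and satisfy
\begin{equation}\label{eq}
F(\ka(p))=f(p)\qquad\forall\,p\in M.
\end{equation}

For curvature functions of class $(K^*)$, among them the Gaussian curvature,
Gerhardt \cite{G1} solved this problem between two barriers by letting the upper
barrier evolve under a curvature flow; see also \cite{G2,G3}. That method
requires short-time existence, a system of evolution equations, parabolic
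regularity theory, and a convergence argument. Later he gave an elliptic
existence scheme \cite{G4}, which takes the a priori estimates as given and
assumes $F$ and $f$ to be of class $C^5$. In the Lorentzian case it uses a
tubular neighbourhood of the upper barrier, a new time function, min-max
estimates for eigenvalues, and Smale's version of Sard's theorem.

The proof below needs none of these tools. It derives all geometric estimates
directly and otherwise relies on standard elliptic theory and the
Leray--Schauder theorem. Three observations keep it short.
\begin{enumerate}[(i)]
\item Every $F\in(K^*)$ satisfies $\ka_i\,\partial F/\partial\ka_i\ge\e_0F$.
This disposes of all third order terms at once, and the curvature estimate
becomes the sum of three differential inequalities.
\item Uniqueness at the start of a homotopy follows by comparison with the
vertical translates of one graph, in the given coordinates.
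\item If $G(u)=0$ is our equation, then $u\mapsto u+\delta G(u)$ is the identity
on the set of solutions. For small $\delta>0$ it is therefore invertible near
this set, and its inverse is a compact map whose fixed points are the solutions.
\end{enumerate}
Two ideas are taken from Gerhardt: the test function of Section~\ref{S:C2} is
essentially that of \cite[Lemma 5.1]{G1}, and the right-hand side with which the
homotopy starts is modelled on \cite[Section 2]{G4}. No result of these papers is
used. The use of off-diagonal concavity terms to control third derivatives is
familiar from \cite{SUW}, and a different reduction of fully nonlinear equations
to the Leray--Schauder degree can be found in \cite{Li}.

The setting is that of \cite{G1}. The manifold $N$ is smooth, connected and
globally hyperbolic with a compact Cauchy hypersurface $\so$. Thus
$N=\R\times\so$, with metric
\begin{equation}
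\bar g=e^{2\psi}\{-dt^2+\sigma_{ij}(t,x)\,dx^idx^j\},
\end{equation}
where $t$ increases towards the future. The set $\Omega$ is open and connected,
and its boundary components are two compact, connected, achronal, space-like
hypersurfaces $M_1$, $M_2$ of class $C^2$, with $M_1$ in the past of $M_2$.
Principal curvatures refer to the past directed normal, and a hypersurface is
\emph{strictly convex} where they are all positive. We fix $0<\alpha<1$.

\begin{definition}
We call $M_2$ an \emph{upper barrier} for $(F,f)$ if it is strictly convex and
$F\ge f$ on $M_2$. We call $M_1$ a \emph{lower barrier} if $F\le f$ at each point
of $M_1$ at which $M_1$ is strictly convex; there need not be any such point.
\end{definition}

\begin{thm}[{cf.\ \cite[Theorem 0.2]{G1}}]\label{T:main}
Let $F\in(K^*)$ and $0<f\in C^{2,\alpha}(\bar\Omega)$, and let $M_1$, $M_2$ be a
lower and an upper barrier for $(F,f)$. Suppose that some
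$\chi\in C^2(\bar\Omega)$ is strictly convex, i.e.,
\begin{equation}\label{chi}
\bn^2\chi\ge c_0\,\bar g,\qquad c_0>0.
\end{equation}
Then \eqref{eq} has a strictly convex solution $M=\graph u\subset\bar\Omega$ with
$u\in C^{4,\alpha}(\so)$.
\end{thm}

Section~\ref{S:F} recalls the class $(K^*)$ and proves (i), and
Section~\ref{S:not} fixes the notation. The homotopy is defined in
Section~\ref{S:hom}. Its solutions are estimated in Sections~\ref{S:low}
and~\ref{S:C2}, and the theorem is proved in Section~\ref{S:ex}.

\section{Curvature functions}\label{S:F}

A symmetric function $F\in C^{2,\alpha}(\Gamma_+)$, applied to eigenvalues,
defines a $C^{2,\alpha}$ function of positive definite symmetric matrices
$(h_{ij})$, cf.\ \cite{Ball}. For $F>0$ we put $\Phi=\log F$. We write $\Phi_i$
for $\partial\Phi/\partial\ka_i$, and $\Phi^{ij}$, $\Phi^{ij,kl}$ for the
derivatives with respect to the matrix entries. At a diagonal matrix,
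$(\Phi^{ij})$ is diagonal with entries $\Phi_i$.

\begin{definition}
Let $F\in C^{2,\alpha}(\Gamma_+)\cap C^0(\bar\Gamma_+)$ be symmetric, positively
homogeneous of degree $d_0>0$, positive in $\Gamma_+$ and zero on
$\partial\Gamma_+$. Then $F$ is of \emph{class $(K^*)$} if $\Phi_i>0$ and if, for
some $\e_0>0$, the inequalities
\begin{align}
\Phi^{ij,kl}\eta_{ij}\eta_{kl}&\le-\sum_{i,j}\Phi_i\,\ka_j^{-1}\eta_{ij}^2,
\label{K}\\
\sum_i\Phi_i\ka_i^2&\ge\e_0\sum_i\ka_i\label{Kstar}
\end{align}
hold at every matrix $\operatorname{diag}(\ka)$, $\ka\in\Gamma_+$, for all
symmetric $(\eta_{ij})$.
\end{definition}

These are the conditions of \cite[Definitions 1.3 and 1.6]{G1}, written in a
basis of eigenvectors. By \eqref{K}, $\Phi$ is a concave function of the matrix.
Replacing $F$ and $f$ by their $d_0$-th roots, we assume from now on that
$d_0=1$. Euler's relation then reads
\begin{equation}\label{euler}
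\sum_i\Phi_i\ka_i=1.
\end{equation}

\begin{lem}\label{L:F}
If $F\in(K^*)$, then $\e_0\le\Phi_i\ka_i\le1$ in $\Gamma_+$ for every $i$.
\end{lem}

\begin{proof}
The upper bound follows from \eqref{euler}. Together with \eqref{Kstar} it gives
\begin{equation}
\Phi_i\ka_i\ge\e_0-\ka_i^{-1}\sum_{j\ne i}\ka_j.
\end{equation}
If $\eta_{ii}=1$ is the only non-zero entry of $\eta$, then \eqref{K} says that
$\partial(\Phi_i\ka_i)/\partial\ka_i\le0$. Hence $\Phi_i\ka_i$ is not smaller than
its limit as $\ka_i\to\infty$ with the other $\ka_j$ fixed, and this limit is at
least $\e_0$.
\end{proof}

\begin{rem}
For $n=2$ the lower bound is \cite[Proposition 1.9 (iv)]{G1}. For general $n$ it
appears in \cite{G1,G2} as an additional condition on $F$. The lemma shows that
it always holds.
\end{rem}

\section{Notations and preliminary results}\label{S:not}

Functions on $\bar\Omega$ are tacitly extended to a neighbourhood with the same
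regularity. Let $M$ be a space-like hypersurface with induced metric $g$,
connection $\nabla$ and past directed unit normal $\nu$. A bar marks the
quantities of $N$, and a semicolon denotes covariant differentiation on $M$. For
a local embedding with tangent vectors $x_i$, the formulas of Gau{\ss} and
Weingarten are $x_{;ij}=h_{ij}\nu$ and $\nu_{;i}=h_i^kx_k$. Hence every function
$\f$ on $N$ satisfies
\begin{equation}\label{hess}
\nabla^2\f=\bn^2\f+d\f(\nu)\,h\qquad\text{on }TM.
\end{equation}
The equations of Codazzi and Gau{\ss} read
\begin{align}
h_{ij;k}-h_{ik;j}&=\bar R(\nu,x_i,x_j,x_k)=:B_{ijk},\label{codazzi}\\
R_{ijkl}&=h_{il}h_{jk}-h_{ik}h_{jl}+\bar R(x_i,x_j,x_k,x_l).\label{gauss}
\end{align}

The graph $M=\{t=u(x)\}$ is space-like where $v^2=1-\sigma^{ij}u_iu_j$ is
positive. In that case
\begin{equation}
g_{ij}=e^{2\psi}(\sigma_{ij}-u_iu_j),\qquad
\nu=-e^{-\psi}v^{-1}(1,\sigma^{ij}u_j).
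\end{equation}
We measure the tilt of $M$ by
\begin{equation}\label{theta}
\theta=-dt(\nu)=e^{-\psi}v^{-1}=\bigl(e^{-2\psi}+\abs{\nabla t}^2\bigr)^{1/2}.
\end{equation}
Applying \eqref{hess} to $t-u(x)$, which vanishes on $M$, we obtain
\begin{equation}\label{h}
h_{ij}=e^{\psi}v^{-1}\{-\partial_i\partial_ju+b_{ij}(x,u,Du)\}
\end{equation}
with smooth functions $b_{ij}$.

We call $u$ \emph{admissible} at $x$ if its graph is space-like and strictly
convex there, and then denote by $\Phi[u](x)$ the value of $\Phi$ at the principal
curvatures. Thus $\Phi[u]$ is a $C^{2,\alpha}$ function of $(x,u,Du,D^2u)$ on the
open set of admissible $2$-jets. By \eqref{h} it is concave in $D^2u$, and its
derivative with respect to $D^2u$ is negative definite.

\begin{lem}\label{L:touch}
Let $u\le w$ be $C^2$ functions with $u(x)=w(x)$. If $w$ is admissible at $x$,
then so is $u$, and $\Phi[u](x)\ge\Phi[w](x)$.
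\end{lem}

\begin{proof}
At $x$ we have $Du=Dw$ and $D^2u\le D^2w$. So the induced metrics agree, and
$h[u]\ge h[w]$ by \eqref{h}.
\end{proof}

The projection $M_i\to\so$ is a local diffeomorphism because $M_i$ is space-like,
and it is injective because $M_i$ is achronal. Its image is open and closed.
Therefore $M_i=\graph u_i$ with $u_i\in C^2(\so)$, and
\begin{equation}
u_1<u_2,\qquad\Omega=\{u_1(x)<t<u_2(x)\}.
\end{equation}

\begin{rem}
Nothing is lost by taking the barriers to be disjoint. If $u_1\le u_2$ agree at a
point, then both are admissible near it by Lemma~\ref{L:touch}, and the barrier
conditions give a linear elliptic inequality for $u_2-u_1$. By the strong maximum
principle the contact set is open. So $M_1=M_2$, and this hypersurface solves
\eqref{eq}.
\end{rem}

We shall use the following standard results: the linear Schauder theory
\cite[Chapter 6]{GT}, and the Evans--Krylov estimate with the higher regularity
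that follows from it \cite[Theorem 17.14 and Lemma 17.16]{GT}.

\begin{thm}\label{T:ell}
\textup{(i)} An operator $-a^{ij}\partial_i\partial_j+b^i\partial_i+a$ on $\so$
with $C^{0,\alpha}$ coefficients, $(a^{ij})>0$ and $a>0$, is an isomorphism from
$C^{2,\alpha}(\so)$ onto $C^{0,\alpha}(\so)$.

\textup{(ii)} Let $G(x,u,Du,D^2u)$ be of class $C^{2,\alpha}$ on an open set of
$2$-jets over $\so$. Suppose that, as a function of $D^2u$, it has a convex
domain, is concave, and has a negative definite derivative. Then every $C^2$
solution of $G=0$ belongs to $C^{4,\alpha}(\so)$. If its jets lie in a compact
subset $\mathcal K$ of the domain, then its $C^{4,\alpha}$-norm is bounded in
terms of $\mathcal K$ and of the ellipticity constants and the
$C^{2,\alpha}$-norm of $G$ near $\mathcal K$.
\end{thm}

\section{The homotopy}\label{S:hom}

Admissibility is an open condition in $C^2(\so)$. Lowering $u_2$ slightly and
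smoothing it, we find $u_0\in C^\infty(\so)$ and $\rho>0$ such that
\begin{equation}\label{u0}
u_1<u_0<u_2\le u_0+\rho,\qquad u_0+m\text{ is admissible for }\abs m\le\rho.
\end{equation}
For a large constant $\Lambda$ we define on $\bar\Omega$
\begin{equation}
\f_0(t,x)=\Phi[u_0](x)-\Lambda\,(t-u_0(x)),\qquad\f_1=\log f,
\end{equation}
and $\f_s=(1-s)\f_0+s\f_1$. We consider the equations
\begin{equation}\label{G}
G(s,u):=\Phi[u]-\f_s(u,\cdot)=0.
\end{equation}
Put $X=C^{2,\alpha}(\so)$, $Y=C^{0,\alpha}(\so)$, and
\begin{equation}
Z=\{(s,u)\in[0,1]\times X\colon u\text{ admissible},\ u_1\le u\le u_2,\
G(s,u)=0\}.
\end{equation}
Then $(0,u_0)\in Z$, and $u\in C^{4,\alpha}(\so)$ for all $(s,u)\in Z$ by
Theorem~\ref{T:ell}\,(ii). We have to show that $Z$ contains a point with $s=1$.

The admissible $u\in X$ with $u_1<u<u_2$ form an open set $U$. Since $G$ is a
$C^2$ function of $s$ and the $2$-jet of $u$, the map $G\colon\R\times U\to Y$ is
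of class $C^1$. Its derivative has the form
\begin{equation}\label{lin}
D_uG(s,u)=-a^{ij}\partial_i\partial_j+b^i\partial_i+a,\qquad(a^{ij})>0,
\end{equation}
with $C^{0,\alpha}$ coefficients. At $(0,u_0)$ the coefficient $a$ is the sum of
$\Lambda$ and a fixed function. In view of Theorem~\ref{T:ell}\,(i) and
\eqref{u0}, we may therefore take $\Lambda$ so large that
\begin{gather}
D_uG(0,u_0)\text{ is invertible},\label{nondeg}\\
\f_0>\f_1\ \text{ on }M_1,\qquad\f_0<\f_1\ \text{ on }M_2.\label{strict}
\end{gather}

\section{Lower order estimates}\label{S:low}

\begin{lem}\label{L:C0}
If $(s,u)\in Z$ and $s<1$, then $u\in U$.
\end{lem}

\begin{proof}
At a point where $u=u_2$, Lemma~\ref{L:touch} gives
$\f_s=\Phi[u]\ge\Phi[u_2]\ge\f_1$. At a point where $u=u_1$, it shows that $u_1$
is admissible and that $\f_s=\Phi[u]\le\Phi[u_1]\le\f_1$. Both conclusions
contradict \eqref{strict}.
\end{proof}

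We measure ambient tensors in the Riemannian metric
$\tilde g=\bar g+2e^{2\psi}dt^2$.

\begin{lem}\label{L:C1}
Every strictly convex $C^4$ graph $M\subset\bar\Omega$ over $\so$ satisfies
$\theta_0\le\theta\le c$, where the positive constants $\theta_0$ and $c$ depend
only on the geometry of $\bar\Omega$.
\end{lem}

\begin{proof}
The lower bound is clear from \eqref{theta}. On $\bar\Omega$ the Hessian $\bn^2t$
is bounded by a multiple of $\tilde g$. Since $h>0$, \eqref{hess} yields
\begin{equation}
\nabla^2t=\bn^2t-\theta h\le k\,(g+dt\otimes dt)\qquad\text{on }TM
\end{equation}
with a constant $k>0$. Hence $\tau=-e^{-kt}$ satisfies
$\nabla^2\tau\le k^2e^{-kt}g\le cg$. Follow the geodesic of the closed manifold
$M$ that leaves a point $p$ in the direction of $-\nabla\tau$ for unit length.
This gives
\begin{equation}
\inf_M\tau\le\tau(p)-\abs{\nabla\tau(p)}+\tfrac c2.
\end{equation}
As $t$ is bounded on $\bar\Omega$, we obtain a bound for $\abs{\nabla t}$, and
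hence for $\theta$.
\end{proof}

In particular, $\nu$ and the unit tangent vectors of $M$ are uniformly bounded
with respect to $\tilde g$.

\begin{lem}\label{L:unique}
If $\Lambda$ is large enough, then $(0,u)\in Z$ implies $u=u_0$.
\end{lem}

\begin{proof}
Let $\abs{u-u_0}$ attain its maximum at $x$, and suppose that
$m=u(x)-u_0(x)\ne0$. By \eqref{u0} we have $m\le\rho$. The function $u_0+m$
touches $u$ at $x$, from above if $m>0$ and from below if $m<0$. In both cases
$u_0+m$ is admissible at $x$, and Lemma~\ref{L:touch} and \eqref{G} give
\begin{equation}\label{quot}
\frac{\Phi[u_0+m]-\Phi[u_0]}m\le\frac{\Phi[u]-\Phi[u_0]}m=-\Lambda
\qquad\text{at }x.
\end{equation}

It suffices to bound the left-hand side from below independently of $\Lambda$.
For $\abs m\le\rho$ it is bounded by \eqref{u0} and the mean value theorem. Let
$m<-\rho$. At $x$ the function $u_0+m$ has the same value and gradient as $u$, so
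Lemma~\ref{L:C1} bounds its tilt. Its second derivatives are those of $u_0$. By
\eqref{h} its principal curvatures, and hence $\Phi[u_0+m](x)$, are bounded from
above. The left-hand side of \eqref{quot} is therefore at least $-c/\rho$, with
$c$ independent of $\Lambda$.
\end{proof}

We now fix $\Lambda$ such that \eqref{nondeg}, \eqref{strict} and the conclusion
of Lemma~\ref{L:unique} hold.

\section{A priori estimates in the \texorpdfstring{$C^2$}{C2}-norm}\label{S:C2}

\begin{lem}\label{L:C2}
The principal curvatures of the graphs $M=\graph u$, $(s,u)\in Z$, lie in a fixed
compact subset of $\Gamma_+$.
\end{lem}

\begin{proof}
Write $\f=\f_s$, so that $\Phi(h)=\f$ on $M$, and order the principal curvatures
as $\ka_1\le\dots\le\ka_n$. Since $F=e^\f$ is bounded away from zero and $F$
vanishes on $\partial\Gamma_+$, it is enough to bound $\ka_n$. Let
\begin{equation}
\log\ka_n+\lambda\theta+\mu\chi
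\end{equation}
attain its maximum over $M$ at $p$, where $\lambda,\mu>0$ will be chosen below. As
$\theta$ and $\chi$ are bounded, we only have to bound $\ka_n(p)$, and we may
assume $\ka_n(p)\ge1$.

We compute at $p$ in an orthonormal basis $(e_i)$ of principal directions, and put
\begin{equation}
Lw=\sum_i\Phi_i\,w_{;ii},\qquad\T=\sum_i\Phi_i.
\end{equation}
Repeated lower indices are not summed unless this is indicated. The constants $c$
and those implicit in $O(\cdot)$ are independent of $s,u,\lambda,\mu$. By
Lemma~\ref{L:C1} and the formulas of Gau{\ss} and Weingarten, the tensor in
\eqref{codazzi} satisfies $B=O(1)$ and $\nabla B=O(\ka_n)$.

\smallskip
(i) \emph{The function $\chi$.} From \eqref{hess}, \eqref{chi} and \eqref{euler}
we obtain
\begin{equation}\label{Lchi}
L\chi\ge c_0\T-c.
\end{equation}

\smallskip
(ii) \emph{The tilt.} We have $\theta_{;i}=-\bn^2t(x_i,\nu)-h_i^kt_{;k}$.
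Differentiate once more, and use \eqref{codazzi} and
$t_{;ii}=-\theta\ka_i+O(1)$. The result is
\begin{equation}
\theta_{;ii}=\theta\ka_i^2-\sum_kh_{ii;k}\,t_{;k}+O(1+\ka_i).
\end{equation}
The differentiated equation reads $\sum_i\Phi_ih_{ii;k}=\f_{;k}=O(1)$. With
\eqref{Kstar} and \eqref{euler} we conclude that
\begin{equation}\label{Ltheta}
L\theta\ge\e_0\theta_0\,\ka_n-c\,(1+\T).
\end{equation}

\smallskip
(iii) \emph{The largest curvature.} Extend $e_n$ to a unit vector field $\xi$ with
$\nabla\xi(p)=0$, and set $\zeta=h(\xi,\xi)$. Then $\zeta\le\ka_n$ near $p$, with
equality at $p$. Since $e_n$ is an eigenvector and
$\langle\xi_{;ii},\xi\rangle=-\abs{\xi_{;i}}^2=0$ at $p$, we have
$\zeta_{;i}=h_{nn;i}$ and $\zeta_{;ii}=h_{nn;ii}$ there.

By \eqref{codazzi},
\begin{equation}
h_{ii;nn}=h_{in;in}+O(\ka_n),\qquad h_{nn;ii}=h_{in;ni}+O(\ka_n).
\end{equation}
By the Ricci identity and \eqref{gauss},
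\begin{equation}
\abs{h_{in;in}-h_{in;ni}}=\abs{R_{inin}}\,(\ka_n-\ka_i)
\le(\ka_i\ka_n+c)\,\ka_n.
\end{equation}
Multiplying by $\Phi_i$ and summing, we find with \eqref{euler}
\begin{equation}\label{comm}
L\zeta\ge\sum_i\Phi_ih_{ii;nn}-\ka_n^2-c\,\ka_n\T.
\end{equation}

Next we differentiate the equation twice in the direction $e_n$. Since
$\f_{;nn}=O(\ka_n)$ by \eqref{hess}, inequality \eqref{K} gives
\begin{equation}\label{twice}
\sum_i\Phi_ih_{ii;nn}\ge\sum_{i,j}\Phi_i\,\ka_j^{-1}h_{ij;n}^2-c\,\ka_n.
\end{equation}
In the double sum we keep only the terms with $i=n$ or $j=n$. Lemma~\ref{L:F}
implies $\Phi_n\ka_i^{-1}\ge\e_0(\ka_n\ka_i)^{-1}\ge\e_0\Phi_i\ka_n^{-1}$, and so
\begin{equation}\label{third}
\begin{aligned}
\ka_n\sum_{i,j}\Phi_i\,\ka_j^{-1}h_{ij;n}^2
&\ge\Phi_nh_{nn;n}^2+(1+\e_0)\sum_{i<n}\Phi_ih_{in;n}^2\\
&\ge\sum_i\Phi_i\,\zeta_{;i}^2-c\,\T.
\end{aligned}
\end{equation}
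In the last step we used $\zeta_{;i}=h_{in;n}-B_{nin}$, which implies
$\zeta_{;i}^2\le(1+\e_0)h_{in;n}^2+c$. Combining \eqref{comm}, \eqref{twice} and
\eqref{third}, we arrive at
\begin{equation}\label{Lkappa}
L\log\zeta=\ka_n^{-1}L\zeta-\ka_n^{-2}\sum_i\Phi_i\,\zeta_{;i}^2
\ge-\ka_n-c\,(1+\T).
\end{equation}

\smallskip
The function $\log\zeta+\lambda\theta+\mu\chi$ has a local maximum at $p$. Adding
\eqref{Lkappa}, $\lambda$ times \eqref{Ltheta} and $\mu$ times \eqref{Lchi}, we
get
\begin{equation}
0\ge(\lambda\e_0\theta_0-1)\,\ka_n+\{\mu c_0-c\,(1+\lambda)\}\,\T
-c\,(1+\lambda+\mu).
\end{equation}
The choice $\lambda=2/(\e_0\theta_0)$, $\mu=c\,(1+\lambda)/c_0$ now bounds
$\ka_n(p)$.
\end{proof}

By Lemmas~\ref{L:C1} and~\ref{L:C2} and by \eqref{h}, the $2$-jets of all $u$ with
$(s,u)\in Z$ lie in one compact set of admissible jets. Hence $Z$ is closed in
$[0,1]\times X$, and Theorem~\ref{T:ell}\,(ii) bounds these $u$ in
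$C^{4,\alpha}(\so)$. Consequently, $Z$ \emph{is compact}.

\section{Existence of a solution}\label{S:ex}

We use the continuation theorem of Leray and Schauder \cite{LS}, see also
\cite{Maw}. In the form below, the hypothesis at $s=0$ ensures that the degree is
$\pm1$.

\begin{thm}\label{T:LS}
Let $Y$ be a Banach space, $W\subset[0,1]\times Y$ bounded and relatively open,
and $J\colon\bar W\to Y$ continuous with relatively compact range. Assume that
$J(s,y)\ne y$ on $\bar W\setminus W$. Assume also that $J(0,\cdot)$ has exactly
one fixed point, that it is differentiable there, and that $1$ is not an
eigenvalue of the derivative. Then $J(1,\cdot)$ has a fixed point.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Suppose that $Z$ has no point with $s=1$. Then $Z\subset[0,1]\times U$ by
Lemma~\ref{L:C0}. Since $Z$ is compact, there is $\delta>0$ such that the
coefficient $a$ in \eqref{lin} satisfies $1+\delta a>0$ for all $(s,u)\in Z$.
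Define
\begin{equation}
P\colon\R\times U\to\R\times Y,\qquad P(s,u)=\bigl(s,\,u+\delta G(s,u)\bigr).
\end{equation}
By Theorem~\ref{T:ell}\,(i) and the inverse function theorem, $P$ is a local
diffeomorphism at each point of $Z$. Moreover, $P(z)=z$ for $z\in Z$.

It follows that $P$ is injective near $Z$. Otherwise there would be sequences
$z_k\ne z_k'$ approaching $Z$ with $P(z_k)=P(z_k')$. Subsequences would converge to
points $z,z'\in Z$ with $z=P(z)=P(z')=z'$, contrary to the local injectivity of
$P$ at $z$.

Thus $P$ maps a bounded open neighbourhood $V\subset\R\times U$ of $Z$
diffeomorphically onto an open set $P(V)\subset\R\times Y$ containing $Z$. Write
\begin{equation}
P^{-1}(s,y)=(s,J(s,y)),
\end{equation}
and choose a bounded, relatively open $W\subset[0,1]\times Y$ with $Z\subset W$ and
$\bar W\subset P(V)$. The range of $J$ is bounded in $X$, hence relatively compact
in $Y$.

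For $(s,y)\in\bar W$, the relation $J(s,y)=y$ means that $(s,y)\in V$ and
$G(s,y)=0$, i.e., that $(s,y)\in Z$. So there are no fixed points on
$\bar W\setminus W$, and by Lemma~\ref{L:unique} the only fixed point of
$J(0,\cdot)$ is $u_0$. The derivative there is
$\bigl(I+\delta D_uG(0,u_0)\bigr)^{-1}$, which does not have the eigenvalue $1$
because of \eqref{nondeg}. Theorem~\ref{T:LS} now yields a point of $Z$ with
$s=1$, a contradiction.

Hence there is $(1,u)\in Z$. The graph of $u$ is strictly convex, of class
$C^{4,\alpha}$, contained in $\bar\Omega$, and solves \eqref{eq}.
\end{proof}

\end{document}
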